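# A short proof of the Dunlap–Graham theorem on the two-dimensional nonlinear stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunlap and Graham proved that the pointwise statistics of the logarithmically attenuated two-dimensional nonlinear stochastic heat equation are described by a forward-backward SDE, with an explicit Wasserstein rate. Their proof uses renormalization and an induction on scales. We give a short proof of their theorem, in its one-point and multipoint forms and with the same rate. It uses one finite-dimensional coupling and one Gronwall inequality. It also removes their growth assumption on the nonlinearity and needs only second moments of the initial data.

## 1. Introduction

### Setting and statements

Let $G_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$ on $\mathbb R^2$ and $P_tf=G_t*f$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|X\|^2=\mathbb E|X|^2$, and $\langle b\rangle^2=1+|b|^2$. Let $\sigma$ be a Lipschitz map from $\mathbb R^m$ to the set $\mathcal H_+$ of symmetric nonnegative-definite $m\times m$ matrices. For small $\rho>0$ put

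$$L=\log(1+1/\rho),\qquad \gamma^2=\frac{4\pi}{L},\qquad \eta=\frac{\log L}{L},\qquad \ell(\tau)=\frac{\log(1+\tau/\rho)}{L}.$$

Let $W$ be an $\mathbb R^m$-valued space-time white noise for a filtration $(\mathcal F_t)$. Let $v_0$ be an $\mathcal F_0$-measurable field with $K_0^2:=\sup_x\mathbb E\langle v_0(x)\rangle^2<\infty$. We study

$$v_t(x)=P_tv_0(x)+\gamma\int_0^t\!\!\int G_{t+\rho-r}(x-y)\,\sigma(v_r(y))\,W(dr,dy).\tag{1}$$

For each fixed $\rho$, Picard iteration gives a unique solution whose second moments are bounded on bounded time intervals.

The limit is described by the forward-backward SDE

$$d\Gamma_{b,q}(p)=J\big(q-p,\Gamma_{b,q}(p)\big)\,dB(p),\qquad \Gamma_{b,q}(0)=b,\qquad J(q,b)^2=\mathbb E\,\sigma^2\big(\Gamma_{b,q}(q)\big),\tag{2}$$

where $B$ is a standard Brownian motion in $\mathbb R^m$. Our only hypothesis is the condition called $\overline Q_{\rm FBSDE}(\sigma)>1$ in [DG].

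**(H)** For some $Q>1$, (2) has a continuous solution $J:[0,Q]\times\mathbb R^m\to\mathcal H_+$ that is Lipschitz in $b$, uniformly in $q$.

Fix $\bar T\ge1$. The Brownian motions in the following statements are independent of $v_0$.

**Theorem 1.** *Assume (H). There is $C=C(J,\bar T)$ such that, for $\rho<1/C$, $t\in[1/\bar T,\bar T]$, $x\in\mathbb R^2$ and $a=P_tv_0(x)$,*

$$\mathcal W_2\big(v_t(x),\Gamma_{a,1}(1)\big)\le CK_0\sqrt\eta .$$

For several points, let $(t_i,R_i,x_i)\in[1/\bar T,\bar T]\times[0,\bar T]\times\mathbb R^2$ for $i\le N$, and set

$$T_i=t_i+R_i,\qquad D_{ij}=|T_i-T_j|+|x_i-x_j|^2 .$$

A *tree* is a symmetric array $p_{ij}\in[0,1]$ with $p_{ii}=1$ and $p_{ik}\ge p_{ij}\wedge p_{jk}$. Given a tree, let $B^1,\dots,B^N$ be Brownian motions with $[B^i,B^j](q)=(q\wedge p_{ij})\,\mathrm{Id}$, and let

$$d\Psi^i(q)=J\big(1-q,\Psi^i(q)\big)\,dB^i(q),\qquad \Psi^i(0)=a_i:=P_{T_i}v_0(x_i).$$

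**Theorem 2.** *Assume (H). There is $C=C(J,\bar T,N)$ such that the following holds for $\rho<1/C$. If a tree $(p_{ij})$ and numbers $q_i\in[0,1]$ satisfy*

$$\big|p_{ij}-(1-\ell(D_{ij}))_+\big|\le\varepsilon,\qquad \big|q_i-(1-\ell(R_i))_+\big|\le\varepsilon$$

*for all $i,j$, then*

$$\mathcal W_2\Big(\big(P_{R_i}v_{t_i}(x_i)\big)_{i\le N},\ \big(\Psi^i(q_i)\big)_{i\le N}\Big)\le CK_0\sqrt{\eta+\varepsilon}.$$

One can always achieve $\varepsilon=2L^{-1}\log N$. Take $p_{ij}$ to be the maximum, over chains from $i$ to $j$, of the smallest value of $(1-\ell(D))_+$ along the chain, and use that $\sqrt D$ satisfies the triangle inequality.

### Previous results

For linear $\sigma$ the limit is log-normal, by Caravenna, Sun and Zygouras [CSZ]. Cosco and Donadini [CoD] gave another proof for directed polymers. Dunlap and Gu [DGu] discovered (2). They proved convergence in law, without a rate, for $m=1$, $\sigma(0)=0$ and $\operatorname{Lip}(\sigma)<1$, with the noise smoothed before multiplication.

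The strongest result is that of Dunlap and Graham [DG, Theorems 1.4, 1.7 and 7.2]. They prove the one-point and multipoint estimates under (H) and two further assumptions:

- $|\sigma(b)|^2\le M+\beta^2|b|^2$ with $\beta<1$;
- $v_0$ has bounded moments of some order greater than $2$.

To my knowledge, theirs is the only existing proof. Later work on related equations with long-range noise [DHL, CaD] uses Markov chain approximations, as in [DGu].

The proof in [DG] compares solutions of (1) after switching off the noise, flattening the data and resampling the noise outside boxes. These comparisons work only over times $\tau$ with $\ell(\tau)<\operatorname{Lip}(\sigma)^{-2}$. On such times, an approximate version of $J$ is constructed and identified by a fixed-point theory for (2). Longer times are reached by renormalizing the equation with a new white noise and inducting on scales.

### What is new

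The main contribution is the proof. It uses none of the steps just listed, no separate moment estimate for (1), and no lemma from [DG] or [DGu]. It also dispenses with the two further assumptions.

From those papers we keep the martingale $r\mapsto P_{T-r}v_r(x)$, its logarithmic clock, and the goal of identifying its bracket with $J^2$. The bracket density is a spatial average of $\sigma^2(v_r)$.

We sample this average at $n$ independent points. The value of $v_r$ at each point is the endpoint of another such martingale. Over a slightly shorter time these $n$ martingales are almost orthogonal. They are therefore close to $n$ independent copies of $\Gamma$, up to the error we want to bound, integrated over smaller scales. The law of large numbers for the copies returns $J^2$, by (2). This gives a linear Gronwall inequality in the scale, so no Lipschitz constant needs to be small. Coupling with independent copies and closing by Gronwall's inequality is the classical pattern of propagation of chaos [Sz].

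Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. Section 6, which is not needed for either, derives universality in law and the renormalization property as corollaries. We do not treat the separate pathwise stability result [DG, Theorem 1.5].

## 2. Elementary estimates

We write $\lesssim$ for inequality up to a constant depending only on $J$ and $\bar T$. Note that $J(0,\cdot)=\sigma$ and $|J(q,b)|\lesssim\langle b\rangle$. The function $\ell$ is increasing, $\ell(1)=1$, and

$$\ell(c\tau)\le\ell(\tau)+L^{-1}\log c\qquad(c\ge1).\tag{3}$$

Take $\rho$ so small that $L\ge\max(3,\bar T)$ and $\ell(2\bar T)\le Q$. Put

$$K^2=\sup_{t\le2\bar T,\;x}\mathbb E\langle v_t(x)\rangle^2 .$$

For now we know only that $K$ is finite for each $\rho$. The bound $K\lesssim K_0$ will come out of the proof.

### Matrix square roots

The following are forms of the Powers–Størmer and Araki–Yamagami inequalities [PS, AY]. We include the standard proofs.

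**Lemma 3.**

(a) *For symmetric nonnegative-definite $d\times d$ matrices, $|A^{1/2}-B^{1/2}|^2\le\sqrt d\,|A-B|$.*

(b) *For square-integrable random symmetric matrices, $|(\mathbb EX^2)^{1/2}-(\mathbb EY^2)^{1/2}|^2\le2\,\mathbb E|X-Y|^2$.*

*Proof.* If symmetric matrices $A,B$ have orthonormal eigenvectors $e_i,f_j$ with eigenvalues $\lambda_i,\mu_j$, then

$$|\varphi(A)-\varphi(B)|^2=\sum_{i,j}\big(\varphi(\lambda_i)-\varphi(\mu_j)\big)^2(e_i\cdot f_j)^2 .$$

The weights $(e_i\cdot f_j)^2$ sum to $d$. Part (a) follows from $(\sqrt\lambda-\sqrt\mu)^2\le|\lambda-\mu|$ and Cauchy–Schwarz.

For (b), by approximation assume that the probability space is finite, with weights $\pi_k$. Stack the blocks $\sqrt{\pi_k}X_k$ in a column $U$, and let $\hat X=\begin{pmatrix}0&U^{\mathsf T}\\U&0\end{pmatrix}$. Define $\hat Y$ likewise. For $\varphi(\lambda)=|\lambda|$, the upper left block of $\varphi(\hat X)$ is $(\mathbb EX^2)^{1/2}$. The identity above gives $|\varphi(\hat X)-\varphi(\hat Y)|^2\le|\hat X-\hat Y|^2=2\,\mathbb E|X-Y|^2$. ∎

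### The diffusion

By the usual estimates for Lipschitz SDEs, solutions of the forward equation in (2) are Lipschitz in $L^2$ as functions of the initial value, and

$$\mathbb E\langle\Gamma_{b,q}(p)\rangle^4\lesssim\langle b\rangle^4,\qquad \|\Gamma_{b,q}(p)-\Gamma_{b,q}(p')\|^2\lesssim\langle b\rangle^2|p-p'|.\tag{4}$$

For $q>q'$, the process $\Gamma_{b,q}(q-q'+\cdot)$ solves the same equation as $\Gamma_{b,q'}$, started from $\Gamma_{b,q}(q-q')$. This bounds the first term in

$$\mathcal W_2\big(\Gamma_{b,q}(q),\Gamma_{b,q'}(q')\big)^2+|J(q,b)-J(q',b)|^2\lesssim\langle b\rangle^2|q-q'|.\tag{5}$$

The second term is controlled by the first, by (2) and Lemma 3(b).

### The martingales

For $z=(T,x)$ with $0<T\le2\bar T$, and for $0\le r\le T$, let

$$M^z_r=P_{T-r}v_r(x)=P_Tv_0(x)+\gamma\int_0^r\!\!\int G_{T+\rho-s}(x-y)\,\sigma(v_s(y))\,W(ds,dy).$$

This is a continuous martingale with $M^z_T=v_T(x)$ and $\mathbb E\langle M^z_r\rangle^2\le K^2$. Since $G_\theta^2=G_{\theta/2}/(4\pi\theta)$, its bracket is

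$$d[M^z]_r=A^z_r\,\frac{dr}{L(T+\rho-r)},\qquad A^z_r=P_{(T+\rho-r)/2}\big[\sigma^2(v_r)\big](x).\tag{6}$$

The clock $dr/(L(T+\rho-r))$ equals $-d\ell(T-r)$.

**Lemma 4.**

(a) *$\|M^z_r-M^z_{r'}\|^2\lesssim K^2\,|\ell(T-r)-\ell(T-r')|$.*

(b) *If $z'=(T',x')$, $r\le T\le T'$ and $D=T'-T+|x-x'|^2$, then*

$$\|M^z_r-M^{z'}_r\|^2\lesssim K^2\Big[\frac DT+\frac1L\log\Big(1+\frac D{T+\rho-r}\Big)\Big].$$

*Proof.* Part (a) follows from (6). For (b), let $\theta'-\theta=T'-T$. Then

$$\big\|G_\theta(x-\cdot)-G_{\theta'}(x'-\cdot)\big\|_{L^p}^2\lesssim\|G_\theta\|_{L^p}^2\,\frac D{D+\theta},\qquad p=1,2.\tag{7}$$

To see this, scale to $\theta=1$, then use the mean value theorem if $D\le1$ and the triangle inequality otherwise.

Minkowski's inequality and the case $p=1$ bound the contribution of $v_0$ by $CK^2D/T$. Itô's isometry and the case $p=2$ bound that of the noise by

$$\frac{CK^2}L\int_{T+\rho-r}^\infty\frac{D\,d\theta}{\theta(D+\theta)}=\frac{CK^2}L\log\Big(1+\frac D{T+\rho-r}\Big).\qquad∎$$

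## 3. Coupling with independent diffusions

The quantity to be estimated is

$$e^z_r=\big\|(A^z_r)^{1/2}-J\big(\ell(T-r),M^z_r\big)\big\|^2 .$$

Trivially $e^z_r\lesssim K^2$. Call the pair $(z,r)$ *late* if $r\ge L(T+\rho-r)$. For $q\in[0,Q]$ define

$$\mathcal E(q)=\sup\{e^z_r:\ (z,r)\text{ is late and }\ell(T-r)\le q\}.$$

This function is bounded and nondecreasing. If $(z,r)$ is not late, then $T+\rho-r>(T+\rho)/(L+1)$, so such $r$ take up clock time at most $L^{-1}\log(L+1)$. Hence, for $0\le h\le T$,

$$\int_{T-h}^Te^z_r\,\frac{dr}{L(T+\rho-r)}\lesssim K^2\eta+\int_0^{\ell(h)}\mathcal E.\tag{8}$$

**Lemma 5.** *For $i\le n$, take points $z_i=(T_i,x_i)$ and intervals $I_i=[r_i,T_i]\subset[0,T_i]$. Write $\theta_i(r)=T_i+\rho-r$, and define the overlap*

$$\omega=\frac{\sqrt n}L\sum_{j\ne k}\int_{I_j\cap I_k}G_{\theta_j(r)+\theta_k(r)}(x_j-x_k)\,dr .$$

*On an extension of the filtered probability space there is a standard $(\mathcal F_r)$-Brownian motion $(w^1,\dots,w^n)$ in $(\mathbb R^m)^n$ with the following property. Fix $i$, and let $\xi\in L^2$ be measurable with respect to $\mathcal F_{r_i}$ together with the paths $w^j$, $j\ne i$. Then the solution of*

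$$dY^i_r=J\big(\ell(T_i-r),Y^i_r\big)\frac{dw^i_r}{\sqrt{L\theta_i(r)}},\qquad Y^i_{r_i}=\xi,\tag{9}$$

*satisfies, with a constant independent of $n$,*

$$\sup_{r\in I_i}\|M^{z_i}_r-Y^i_r\|^2\lesssim\|M^{z_i}_{r_i}-\xi\|^2+K^2(\eta+\omega)+\int_0^{\ell(|I_i|)}\mathcal E.\tag{10}$$

In the time variable $p=\ell(|I_i|)-\ell(T_i-r)$, equation (9) is exactly the equation of $\Gamma_{\xi,\ell(|I_i|)}$.

*Proof.* Let $Z$ be the martingale in $(\mathbb R^m)^n$ with $dZ^i=\mathbf 1_{I_i}\,dM^{z_i}$. Its bracket is $\Sigma_r\,dr$, where $\Sigma_r$ has blocks

$$\Sigma^{jk}_r=\mathbf 1_{I_j\cap I_k}(r)\,\gamma^2\int G_{\theta_j(r)}(x_j-y)\,G_{\theta_k(r)}(x_k-y)\,\sigma^2(v_r(y))\,dy .$$

We can write $dZ=\Sigma^{1/2}dw$ for a standard Brownian motion $w$. Indeed, set $dw=(\Sigma^{1/2})^+dZ+\Pi\,d\bar w$ and apply Lévy's characterization. Here $+$ denotes the pseudo-inverse, $\Pi$ projects onto $\ker\Sigma$, and $\bar w$ is an independent Brownian motion.

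Let $\Sigma^\circ$ be the block-diagonal part of $\Sigma$. By Lemma 3(a) and the semigroup property,

$$\int\big\|\Sigma_r^{1/2}-(\Sigma^\circ_r)^{1/2}\big\|^2dr\le\sqrt{nm}\sum_{j\ne k}\int\mathbb E|\Sigma^{jk}_r|\,dr\lesssim K^2\omega .$$

On $I_i$ we have $\Sigma^{ii}=A^{z_i}/(L\theta_i)$. In the equation $dZ=\Sigma^{1/2}dw$, replace $\Sigma$ by $\Sigma^\circ$, and then replace $(A^{z_i})^{1/2}$ by $J$ using (8). By Itô's isometry, for $r\in I_i$,

$$\Big\|M^{z_i}_r-M^{z_i}_{r_i}-\int_{r_i}^rJ\big(\ell(T_i-s),M^{z_i}_s\big)\frac{dw^i_s}{\sqrt{L\theta_i(s)}}\Big\|^2\lesssim K^2(\eta+\omega)+\int_0^{\ell(|I_i|)}\mathcal E .$$

The increments of $w^i$ after time $r$ are independent of $\mathcal F_r$ and the other paths $w^j$ taken together. So $w^i$ remains a Brownian motion when those paths are added to the filtration, and both $M^{z_i}$ and $Y^i$ are adapted to the enlarged filtration. Subtract (9), and use Itô's isometry and the Lipschitz property of $J$. Since the clock has total mass $\ell(|I_i|)\le Q$, Gronwall's inequality gives (10). ∎

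## 4. The Gronwall inequality in the scale

**Proposition 6.** *For $q\in[0,Q]$,*

$$\mathcal E(q)\lesssim K^2\eta+\int_0^q\mathcal E .$$

*Consequently $\mathcal E(Q)\lesssim K^2\eta$.*

*Proof.* Fix a late pair $(z,s)$, with $z=(s+\tau,x)$ and $\ell(\tau)\le q$. Thus $s\ge L(\tau+\rho)$. Put

$$n=\lceil L^2\rceil,\qquad h=\tau/n^3,\qquad b=M^z_{s-h}.$$

By (3), both $\ell(\tau)-\ell(h)$ and $\ell(\tau+h)-\ell(\tau)$ are $O(\eta)$. So (5) and Lemma 4(a) give

$$\big\|J(\ell(h),b)-J(\ell(\tau),M^z_s)\big\|^2\lesssim K^2\eta .$$

It therefore suffices to compare $(A^z_s)^{1/2}$ with $\bar J:=J(\ell(h),b)$.

*Step 1: sample the average.* Let $\operatorname{Av}$ denote the average over independent points $y_1,\dots,y_n$ with density $\nu=G_{(\tau+\rho)/2}(x-\cdot)$. Then

$$A^z_s=\operatorname{Av}S_y,\qquad\text{where }S_y=\frac1n\sum_i\sigma^2(v_s(y_i)).$$

Applying Lemma 3(b) to $\operatorname{Av}$ and then taking expectations gives

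$$\big\|(A^z_s)^{1/2}-\bar J\big\|^2\le2\operatorname{Av}\big\|S_y^{1/2}-\bar J\big\|^2.\tag{11}$$

*Step 2: couple, for fixed $y_1,\dots,y_n$.* Apply Lemma 5 with $z_i=(s,y_i)$, $I_i=[s-h,s]$, and the same initial value $\xi=b$ for every $i$. Given $\mathcal F_{s-h}$, the variables $Y^i_s$ are independent copies of $\Gamma_{b,\ell(h)}(\ell(h))$.

Let $\tilde S=\frac1n\sum_i\sigma^2(Y^i_s)$. By (2) its conditional mean is $\bar J^2$, and by (4) its conditional variance is at most $C\langle b\rangle^4/n$. Lemma 3(a) and the conditional Cauchy–Schwarz inequality give

$$\big\|\tilde S^{1/2}-\bar J\big\|^2\lesssim\mathbb E|\tilde S-\bar J^2|\lesssim n^{-1/2}\,\mathbb E\langle b\rangle^2\le K^2/L .$$

Also $v_s(y_i)=M^{z_i}_s$, so Lemma 3(b), applied to the average over $i$, gives

$$\big\|S_y^{1/2}-\tilde S^{1/2}\big\|^2\lesssim\frac1n\sum_i\|M^{z_i}_s-Y^i_s\|^2.\tag{12}$$

Combining these two bounds with (10), we obtain

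$$\big\|S_y^{1/2}-\bar J\big\|^2\lesssim\frac1n\sum_i\|M^{z_i}_{s-h}-b\|^2+K^2(\eta+\omega)+\int_0^q\mathcal E.\tag{13}$$

The coupling no longer appears in this inequality.

*Step 3: average over the points.* We use only the following two properties of $\nu$:

$$\sup\nu\lesssim\frac1{\tau+\rho},\qquad\int|y-x|^2\nu(y)\,dy\lesssim\tau+\rho.\tag{14}$$

For $j\ne k$ and any $\theta>0$ we have $\operatorname{Av}G_\theta(y_j-y_k)\le\sup\nu$. Hence

$$\operatorname{Av}\omega\lesssim\frac{n^{5/2}h}{L(\tau+\rho)}\le\frac1L .$$

Next apply Lemma 4(b) to $z_i$ and $z$, with $D=\tau+|y_i-x|^2$. Since $\operatorname{Av}D\lesssim\tau+\rho\le n^3(h+\rho)$, Jensen's inequality gives

$$\operatorname{Av}\|M^{z_i}_{s-h}-b\|^2\lesssim K^2\Big[\frac{\tau+\rho}s+\frac{\log(1+Cn^3)}L\Big]\lesssim K^2\eta .$$

Insert these bounds into (13) and (11), and take the supremum over $(z,s)$. This proves the first claim. The second follows by Gronwall's inequality, since $\mathcal E$ is bounded. ∎

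**Proof of Theorem 1.** Let $0<t\le2\bar T$. Apply Lemma 5 with $n=1$, $z_1=(t,x)$, $I_1=[0,t]$ and $\xi=a=P_tv_0(x)$. Then $\omega=0$, and Proposition 6 gives

$$\|v_t(x)-Y^1_t\|^2\lesssim K^2\eta,\qquad Y^1_t\overset{\rm law}=\Gamma_{a,\ell(t)}(\ell(t)).\tag{15}$$

By (4), $\|Y^1_t\|\lesssim K_0$. Taking the supremum over $t$ and $x$ yields $K^2\lesssim K_0^2+K^2\eta$. Since $K$ is finite and $\eta\to0$, it follows that $K\lesssim K_0$ for small $\rho$.

Finally, if $t\in[1/\bar T,\bar T]$, then $|\ell(t)-1|\le L^{-1}\log\bar T$ by (3). The theorem follows from (15) and (5). ∎

## 5. Several points

**Proof of Theorem 2.** Constants may now depend on $N$. Put $\kappa=\eta+\varepsilon$, and write $X\approx X'$ when $\|X-X'\|^2\lesssim K_0^2\kappa$.

For $q\in[0,1]$ define $\tau_q$ by $\ell(\tau_q)=1-q$. By (3), $\tau_q\le1/L\le T_i$ whenever $q\ge\eta$. Let

$$z_i=(T_i,x_i),\qquad X^i(q)=M^{z_i}_{(T_i-\tau_q)_+}.$$

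Lemma 4(a) and (3) give

$$X^i(0)\approx a_i,\qquad X^i(q_i)\approx M^{z_i}_{t_i}=P_{R_i}v_{t_i}(x_i).$$

Lemma 4(a) and (4) also give

$$X^i(q)\approx X^i(q')\quad\text{and}\quad\Psi^i(q)\approx\Psi^i(q')\qquad\text{if }|q-q'|\le\kappa.\tag{16}$$

It suffices to construct the $B^i$ so that $X^i(q)\approx\Psi^i(q)$ for all $i$ and $q$.

*Construction.* Let $p_1=0$. For $i\ge2$ let $p_i=\max_{j<i}p_{ij}$, attained at $j(i)$. The tree inequality implies

$$p_{ik}=p_i\wedge p_{j(i)k}\qquad(k<i).\tag{17}$$

Set $p_i'=(p_i+\kappa)\wedge1$, and apply Lemma 5 with $I_i=[T_i-\tau_{p_i'},T_i]$.

For $j<i$ we have $\ell(|I_i|)=(1-p_i-\kappa)_+\le\ell(D_{ij})$, so $|I_i|\le D_{ij}$. On $I_i\cap I_j$ we have $\theta_i+\theta_j\ge|T_i-T_j|+\rho$. Since $G_t(x)\lesssim(t+|x|^2)^{-1}$, the corresponding integrand in $\omega$ is at most $C/(D_{ij}+\rho)$. Hence $\omega\lesssim1/L$.

Define $B^i$ recursively, starting from $B^i(0)=0$:

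- On $[0,p_i]$, it equals $B^{j(i)}$ (for $i\ge2$).
- On $[p_i,p_i']$, it has the increments of a new independent Brownian motion, which we include in $\mathcal F_0$.
- On $[p_i',1]$, $dB^i(q)=(L\theta_i(r))^{-1/2}dw^i_r$, where $r=T_i-\tau_q$.

By (17), these are Brownian motions with the required covariances. They are independent of $v_0$.

*Comparison.* We prove $X^i(q)\approx\Psi^i(q)$ by induction on $i$. For $q\le\kappa$, both sides are $\approx a_i$ by (16).

Suppose $\kappa<q\le p_i$, and let $j=j(i)$. The hypothesis on $p_{ij}$ gives $\ell(D_{ij})\le1-q+\varepsilon\le1-\eta$. By (3),

$$D_{ij}\le\frac1L,\qquad \frac1L\log\Big(1+\frac{D_{ij}}{\tau_q+\rho}\Big)=\ell(\tau_q+D_{ij})-\ell(\tau_q)\le\varepsilon+\frac{\log2}L .$$

Lemma 4(b) at time $(T_i\wedge T_j)-\tau_q$, followed by Lemma 4(a), therefore gives $X^i(q)\approx X^j(q)$. Lemma 4(b) at time $0$ gives $a_i\approx a_j$. Since $\Psi^i$ and $\Psi^j$ solve the same equation with the same noise up to time $p_i$, the induction hypothesis yields

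$$X^i(q)\approx X^j(q)\approx\Psi^j(q)\approx\Psi^i(q).$$

The claim thus holds on $[0,p_i]$, and by (16) on $[0,p_i']$.

On $[p_i',1]$, the process $\Psi^i$ is the time-changed solution of (9) with $\xi=\Psi^i(p_i')$. This value depends only on $\mathcal F_0$ and $w^1,\dots,w^{i-1}$. So (10) and Proposition 6 give the claim on $[p_i',1]$. ∎

**Relation to the formulations in [DG].** Theorem 1 contains their Theorem 1.4, since $\eta\sim\log|\log\rho|/|\log\rho|$.

Their Theorem 7.2 describes the same tree of diffusions using auxiliary parameters from their proof. Its terminal, branching and evaluation times differ by $O(\eta)$ from $1$, $(1-\ell(D_{ij}))_+$ and $(1-\ell(R_i))_+$, respectively. Points given a common initial value there have $D_{ij}=O(\eta)$, and hence $\|a_i-a_j\|^2\lesssim K_0^2\eta$. By (4) and Lipschitz dependence on initial values, applied branch by branch, these changes move the law by $O(K_0\sqrt\eta)$ in $\mathcal W_2$. Their theorem is therefore the case $\varepsilon=O(\eta)$ of Theorem 2.

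Letting $\varepsilon\to0$ gives their qualitative Theorem 1.7, with its parabolic distance read as squared, as in their Theorem 7.2. Their use of $t_i$ in place of $T_i$ in that distance is immaterial: the tree enters the law only through the numbers $p_{ij}\wedge q_i\wedge q_j$, whose limits are unchanged.

## 6. Two corollaries

Let $u$ be a predictable field with bounded second moments on $[0,2\bar T]\times\mathbb R^2$. Call $u$ a *$\delta$-approximate solution* if, on substituting it into (1), the two sides differ by at most $\delta$ in $\|\cdot\|$ at every point of this set.

**Corollary 7 (universality in law).** *Theorems 1 and 2 hold for $\delta$-approximate solutions, with $C\delta$ added to the bounds. They hold unchanged for the solution of the pre-smoothed equation*

$$du=\tfrac12\Delta u\,dt+\gamma\,\sigma(u)\,P_\rho dW,\qquad u_0=v_0 .$$

*Proof.* Let $v$ be the right side of (1) with $\sigma(u)$ in place of $\sigma(v)$. Make the same replacement in $A^z$, $\Sigma$ and $S_y$, and take the supremum defining $K$ over both fields. The only step affected is (12), which gains a term $\delta^2$. Hence $\mathcal E(Q)\lesssim K^2\eta+\delta^2$ and $K^2\lesssim K_0^2+K^2\eta+\delta^2$. The first claim follows as before.

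For the second claim it suffices to show $\delta^2\lesssim K^2/L$. The stochastic integrand of $u_t(x)$ is $\gamma P_\rho[G_{t-r}(x-\cdot)\sigma(u_r)]$. Use Minkowski's inequality, (7), and $\|P_\rho f\|_{L^2}^2\le\min(\rho^{-1}\|f\|_{L^1}^2,\|f\|_{L^2}^2)$. With $d=|y-y'|$, these give

$$\|u_r(y)-u_r(y')\|^2\lesssim K^2\Big[\frac{d^2}{d^2+r}+\frac1L\Big(1+\int_\rho^\infty\frac{d^2}{\theta^2}\,d\theta\Big)\Big]\le K^2c_r\Big(1+\frac{d^2}\rho\Big),$$

where $c_r=\rho/(r+\rho)+1/L$. The integrand of $u_t(x)-v_t(x)$ at $(r,y)$ is

$$\gamma\int G_{t-r}(x-y')\,G_\rho(y'-y)\,\big[\sigma(u_r(y'))-\sigma(u_r(y))\big]\,dy' .$$

Since $(1+|y|^2/\rho)^{1/2}G_\rho(y)\lesssim G_{2\rho}(y)$, its norm is at most $C\gamma K\sqrt{c_r}\,G_{t-r+2\rho}(x-y)$. Therefore

$$\|u_t(x)-v_t(x)\|^2\lesssim\frac{K^2}L\int_0^t\frac{c_r\,dr}{t-r+\rho}=\frac{K^2}L\Big[\frac{2\rho\log(1+t/\rho)}{t+2\rho}+\ell(t)\Big]\lesssim\frac{K^2}L.\qquad∎$$

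The next statement is [DG, Theorem 1.3] on bounded time intervals. The new noise is built as in their Appendix B.

**Corollary 8 (renormalization).** *Assume (H). Fix $q\in(0,1)$, and let $\tilde\rho=\rho^{1-q}$ and $\tilde\sigma=\sqrt{1-q}\,J(q,\cdot)$. For small $\rho$ there is a white noise $\tilde W$ such that $\tilde v=P_{\tilde\rho}v$ satisfies (1) with $(\tilde\rho,\tilde\sigma,\tilde W)$ for $t\le\bar T$, up to an error of norm at most $C(J,\bar T,q)K_0\sqrt\eta$.*

*Proof.* Tile the plane by squares of area $\tilde\rho$. Let $\Pi$ now denote averaging over tiles, and let $U_r=(\Pi\sigma^2(v_r))^{1/2}$. The uniform density on the tile containing $x$ satisfies (14) with $\tau=\tilde\rho$, and $|\ell(\tilde\rho)-q|\lesssim1/L$. So Proposition 6 and its proof give

$$\|U_r(x)-J(q,\tilde v_r(x))\|^2\lesssim K_0^2\eta\qquad(2L\tilde\rho\le r\le\bar T).\tag{18}$$

With $\bar W$ an independent white noise, set

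$$d\tilde W=U^+\Pi[\sigma(v)\,dW]+(\mathrm{Id}-U^+U\Pi)\,d\bar W .$$

The covariance of the first term is the orthogonal projection $U^+U\Pi$, so $\tilde W$ is a white noise by Lévy's characterization. Moreover, $\Pi[U\,d\tilde W]=\Pi[\sigma(v)\,dW]$.

Now $\tilde v_t-P_t\tilde v_0=\gamma\int_0^tP_{t+\rho+\tilde\rho-r}[\sigma(v_r)\,dW_r]$. We make three replacements and record their costs in squared norm.

1. Replace $\sigma(v)\,dW$ by $U\,d\tilde W$. Only the part $(\mathrm{Id}-\Pi)G_\theta$ of the kernel contributes, so by Poincaré's inequality the cost is $O(K_0^2L^{-1}\int_{\tilde\rho}^\infty\tilde\rho\,\theta^{-2}d\theta)=O(K_0^2/L)$.
2. Replace $U$ by $J(q,\tilde v)$. By (18) this costs $O(K_0^2\eta)$, since the times $r<2L\tilde\rho$ contribute $O(K_0^2L^{-1}\log(1+2L))$.
3. Replace $\rho+\tilde\rho$ by $\tilde\rho$, and $\gamma$ by $\sqrt{1-q}\,\tilde\gamma$, where $\tilde\gamma^2=4\pi/\log(1+1/\tilde\rho)$. This costs $O(K_0^2/L)$, by (7) and $\log(1+1/\tilde\rho)=(1-q)L+O(1)$. ∎
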